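\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,a4wide}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\essinf}{ess\,inf}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[Uniqueness from a single current electrode]{Calder\'on problem in a layered half-space: Uniqueness from a single current electrode}
\author{Claude}
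\date{Autonomous unpublished manuscript}

\begin{abstract}
In the standard model for a direct current resistivity survey, the conductivity of a three-dimensional half-space does not depend on one horizontal coordinate, and point electrodes are placed on a line perpendicular to that direction. We prove that one current electrode is enough. Its potential on a segment of the line determines an arbitrary bounded measurable anomaly in a known layered background, provided that the anomaly lies above the deepest interface, the electrode is placed sufficiently far to one side, and the layers satisfy a generic condition. An anomaly of one sign is determined at any depth and in any layered or homogeneous background, for all but countably many electrode positions beside it. We also prove that a fully three-dimensional Lipschitz anomaly in a layered background is determined by electrodes on two parallel lines.
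\end{abstract}
\maketitle

{\narrower\noindent Keywords: Calder\'on problem, single measurement, resistivity survey, layered medium.\par
\noindent 2020 Mathematics Subject Classification: 35R30, 86A22.\par}

\section{Introduction}

Let $\R^3_+=\{(x,y,z)\mid z>0\}$, where $z$ denotes depth. A unit current injected at a surface point $P$ into a medium of conductivity $\sigma$ produces a decaying potential $u_\sigma^P$, governed by
\begin{equation*}
-\nabla\cdot(\sigma\nabla u^P_\sigma)=0\text{ in }\R^3_+,\qquad -\sigma\partial_zu^P_\sigma=\delta_P\text{ on }\{z=0\}.
\end{equation*}
Fix a \emph{background} $\sigma_0=\sigma_0(z)$, positive and piecewise constant with finitely many jumps. Let $H$ be the depth of the last jump, with $H=0$ if there is none, and normalise so that $\sigma_0=1$ for $z>H$. In the half-plane $\HH=\{(x,z)\mid z>0\}$ fix a rectangle $Q=(-R,R)\times(D_0,D)$ with $0<D_0<D$, and set
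\begin{equation*}
\mathcal C=\{\sigma\in L^\infty(\HH;\R)\mid \essinf\sigma>0,\ \sigma=\sigma_0\text{ outside }Q\}.
\end{equation*}
We regard $\sigma\in\mathcal C$ as a conductivity in $\R^3_+$ that is independent of $y$. Then $u^P_\sigma=u^P_{\sigma_0}+v^P_\sigma$, where the \emph{secondary potential} $v_\sigma^P$ is the finite energy solution given by the Lax--Milgram lemma. Near the surface it is harmonic with vanishing normal derivative, so it is real-analytic on $\{z=0\}$.

With electrodes on the $x$-axis, this is the 2.5D model of electrical prospecting \cite{DM}. We use only one source $P=(b,0,0)$, write $u_\sigma^b$ and $v_\sigma^b$ for its potentials, and ask:
\begin{equation*}
\emph{Does the function $a\mapsto u_\sigma^b(a,0,0)$ determine $\sigma$?}
\end{equation*}
The unknown depends on two variables, while the data depend on one.

For conductivities that depend on depth alone, the affirmative answer goes back to Langer and Tikhonov \cite{Langer,Tikhonov}. The general uniqueness theorems for Calder\'on's problem \cite{Calderon,SU,AP,CR} use infinitely many currents, and so does Druskin's theorem for a half-space \cite{Druskin}, in which the sources fill a surface patch. One current is known to identify inclusions of special shapes, such as certain convex polyhedra and balls \cite{FI,KS}. See \cite{AS,AAFS} for finitely many measurements and finite-dimensional classes of conductivities, and \cite{Poly,Random} for recent almost sure results with one random current. We are not aware of an earlier theorem in which one point source determines an arbitrary laterally varying conductivity.

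The statements involve one function attached to the background. Let $\varphi(z,\zeta)$ solve
\begin{equation*}
(\sigma_0\varphi')'=\zeta\sigma_0\varphi,\qquad\varphi(0,\zeta)=1,\quad\varphi'(0,\zeta)=0,
\end{equation*}
where primes are $z$-derivatives, and define the entire function $W$ by
\begin{equation}\label{eq:W}
2\varphi(z,\eta^2)=W(\eta)\e^{\eta z}+W(-\eta)\e^{-\eta z},\qquad z>H.
\end{equation}
We call the background \emph{regular} if $H>0$ and all zeros of $W$ are simple. This holds for every single layer on top of a half-space, and generically for any number of layers (see Section~\ref{sec:example}).

\begin{theorem}\label{thm:main}
Assume that the background is regular, $D<H$, and $b>3R$. If $\sigma_1,\sigma_2\in\mathcal C$ satisfy
\begin{equation}\label{eq:data}
u_{\sigma_1}^b(a,0,0)=u^b_{\sigma_2}(a,0,0)\quad\text{for all $a$ in a nonempty open interval},
\end{equation}
then $\sigma_1=\sigma_2$.
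\end{theorem}

There is no assumption on the smoothness, size, or sign of the anomalies $\sigma_j-\sigma_0$. The interface beneath them may be arbitrarily deep and arbitrarily weak. The condition $b>3R$ says that the horizontal distance from the source to $Q$ exceeds the width of $Q$. For anomalies of one sign, all three hypotheses can be dropped.

\begin{theorem}\label{thm:sign}
Let the background and $D$ be arbitrary; $\sigma_0\equiv1$ is allowed. Let $\sigma_1\in\mathcal C\setminus\{\sigma_0\}$ satisfy $\sigma_1\geq\sigma_0$ or $\sigma_1\leq\sigma_0$. Then for all but countably many $b>R$, the only $\sigma_2\in\mathcal C$ satisfying \eqref{eq:data} is $\sigma_2=\sigma_1$.
\end{theorem}

If the conductivity also depends on $y$, electrodes on the $x$-axis cannot distinguish it from its mirror image under $y\mapsto-y$. A second line removes this ambiguity and every other one.

\begin{theorem}\label{thm:3D}
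Assume that the background is regular and has no jump in $[D_0,D]$, and that $D<2H$. Let $\Omega=\{(x,y,z)\mid(x,z)\in Q,\ \abs y<R\}$, and let $\sigma_1,\sigma_2$ be positive and Lipschitz on $\overline\Omega$ and equal to $\sigma_0$ elsewhere. Let $L$ be the union of two distinct surface lines parallel to the $x$-axis. If $u^P_{\sigma_1}=u^P_{\sigma_2}$ on $L\setminus\{P\}$ for every $P\in L$, then $\sigma_1=\sigma_2$.
\end{theorem}

The measured potential is an integral over the wavenumber dual to $y$. The proofs continue this integral analytically and recover the integrand from the jumps that appear. In Theorems~\ref{thm:main} and~\ref{thm:3D} the jumps come from the zeros of $W$. In Theorem~\ref{thm:sign} they come from poles created by the anomaly itself, and a triangular structure with respect to polynomial degree shows that there are enough of them. In each case we arrive at a full Dirichlet-to-Neumann map, to which \cite{AP} or \cite{CR} applies.

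These are uniqueness results for exact data and a known background, and we make no claim of stability. They do not cover a sign-changing anomaly in a homogeneous half-space.

\subsection{Article structure}

Section~\ref{sec:example} illustrates the hypotheses. Section~\ref{sec:prep} expresses the data through separated solutions and collects the tools from complex analysis. The three theorems are proved in Sections~\ref{sec:main}--\ref{sec:3D}. The expansion at small wavenumbers is derived in Appendix~\ref{app}.

\section{A simple example}\label{sec:example}

Consider a layer of thickness $H$ and conductivity $r\neq1$. Then
\begin{equation*}
W(\eta)=\tfrac{1+r}{2}+\tfrac{1-r}{2}\e^{-2\eta H},
\end{equation*}
whose zeros $\frac1{2H}(\log\frac{r-1}{r+1}+2\pi\I l)$, $l\in\Z$, are simple. Theorem~\ref{thm:main} thus applies to every anomaly buried in the layer. If $r=1$, Theorem~\ref{thm:sign} applies to $\sigma_1=1+c\chi_S$ for any $c\in(-1,\infty)\setminus\{0\}$ and any $S\subset Q$ of positive measure. In this geometry, the one-measurement inclusion problem studied in \cite{FI} therefore has a positive answer for cross-sections of arbitrary shape.

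For several layers, multiply all conductivities above depth $H$ by a common factor, and let $r$ be the resulting value just above $H$. This does not change $\varphi$ on $[0,H]$, and $\eta\e^{\eta H}W(\eta)=\eta\varphi(H,\eta^2)+r\varphi'(H^-,\eta^2)$. A multiple zero can occur only when $-r$ is a critical value of the meromorphic function $\eta\varphi(H,\eta^2)/\varphi'(H^-,\eta^2)$. Hence all but countably many factors give a regular background.

\section{Representing the data by separated solutions}\label{sec:prep}

Throughout, $X=H^1(Q)$, and $\inner{\cdot,\cdot}$ is the bilinear pairing of $X'$ with $X$. Elements of $X'$ act on $H^1(\HH)$ by restriction. The wavenumber dual to $y$ is $\kappa$, and $\lambda=\kappa^2$.

\subsection{On the background}

In the $n$th layer, $\varphi$ has the form \eqref{eq:W} with a function $W_n$ in place of $W$. We have $W_1=1$ and
\begin{equation*}
W_{n+1}(\eta)=\tfrac{1+r_n}2W_n(\eta)+\tfrac{1-r_n}2\e^{-2\eta z_n}W_n(-\eta),
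\end{equation*}
where $z_n$ is the depth of the $n$th jump and $r_n=\sigma_0(z_n^-)/\sigma_0(z_n^+)$. The following facts are obtained by induction. The function $W$ is a real linear combination of exponentials $\e^{-2\eta\tau}$ with $\tau\in[0,H]$, in which both $\tau=0$ and $\tau=H$ occur. It satisfies $W(0)=1$ and is bounded away from zero on $\I\R$. Moreover,
\begin{equation}\label{eq:phibound}
\abs{\varphi(z,\eta^2)}\leq C\e^{z\abs{\re\eta}},\qquad\abs{\varphi'(z,\eta^2)}\leq C\abs\eta\e^{z\abs{\re\eta}}.
\end{equation}
A zero of $W$ with $\re\eta>0$ would give a decaying Neumann solution, which coercivity rules out. Thus
\begin{equation*}
w(\eta^2)=\frac1{W(\eta)W(-\eta)}
\end{equation*}
defines a meromorphic function $w$ that is positive and bounded on $(-\infty,0]$, has finitely many real poles, and satisfies $w(0)=1$ and $w(\eta^2)=O(\e^{-2H\eta})$ as $\eta\to+\infty$. For a regular background all its poles are simple.

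Let $\psi(z,\eta)$ solve the same equation as $\varphi(z,\eta^2)$, with $\psi=\e^{-\eta z}$ for $z>H$. The Neumann Green function of $-\partial_z\sigma_0\partial_z+\eta^2\sigma_0$ is
\begin{equation}\label{eq:gamma}
\gamma(z,z';\eta)=\frac{\varphi(\min\{z,z'\},\eta^2)\,\psi(\max\{z,z'\},\eta)}{\eta W(\eta)}.
\end{equation}
Since $2\varphi=W(\eta)\psi(\cdot,-\eta)+W(-\eta)\psi(\cdot,\eta)$, its odd part in $\eta$ is
\begin{equation}\label{eq:odd}
\eta^{-1}w(\eta^2)\varphi(z,\eta^2)\varphi(z',\eta^2).
\end{equation}
By Stone's formula, the spectral measure belonging to $\varphi(\cdot,-\mu^2)$ is therefore $\frac2\pi w(-\mu^2)\,\di\mu$ on $\mu>0$.

The Fourier transform in $y$ leads to the Neumann operators $-\nabla\cdot\sigma\nabla+\kappa^2\sigma$ in $\HH$. They have holomorphic inverses $G_\sigma(\kappa):H^1(\HH)'\to H^1(\HH)$ for $\re\kappa>0$. We write $g(\kappa):X'\to X$ for the restriction of $G_{\sigma_0}(\kappa)$. The background equation has the separated solutions
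\begin{equation*}
e_p(x,z)=\e^{px}\varphi(z,\lambda-p^2),\qquad p\in\C,
\end{equation*}
which are entire in $(p,\lambda)$; their dependence on $\lambda$ is left implicit. For fixed $\kappa>0$, the function $p\mapsto e_p\in X$ is of exponential type by \eqref{eq:phibound}, and for real $s$
\begin{equation}\label{eq:growth}
\norm{e_s}_X\leq C(1+\abs s)\e^{R\abs s},\qquad\norm{e_{\I s}}_X\leq C(1+\abs s)\e^{D\abs s}.
\end{equation}
The background potential of a source at $a>R$ is $u^a_{\sigma_0}=\frac1\pi\int_0^\infty g^a(\kappa)\cos(\kappa y)\,\di\kappa$, where the spectral expansion in $z$ gives, on $Q$,
\begin{equation}\label{eq:ga}
g^a(\kappa)=\frac1\pi\int_0^\infty\frac{\e^{-ap}}p\,e_p\,w(-\mu^2)\,\di\mu,\qquad p=\sqrt{\kappa^2+\mu^2}.
\end{equation}
This is an $X$-valued holomorphic function for $\re\kappa>0$.

\begin{lemma}\label{lem:ucp}
Let $\kappa>0$ and $f\in X'$. If $\inner{f,e_p}=0$ for all $p$, then $G_{\sigma_0}(\kappa)f=0$ outside $\overline Q$.
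\end{lemma}
\begin{proof}
For $z>D$, \eqref{eq:gamma} shows that the Fourier transform of $G_{\sigma_0}f$ in $x$, at frequency $\xi$, is a multiple of $\inner{f,e_{-\I\xi}}$. Hence $G_{\sigma_0}f=0$ for $z>D$. Outside $\overline Q$ the function is analytic within each layer, and vanishing Cauchy data pass across the interfaces. Since $\HH\setminus\overline Q$ is connected, the claim follows.
\end{proof}

\subsection{On the secondary potential}

For $\sigma\in\mathcal C$, define symmetric operators from $X$ to $X'$ by
\begin{equation*}
\inner{V(\lambda)u,v}=\int_Q(\sigma-\sigma_0)(\nabla u\cdot\nabla v+\lambda uv),\qquad T(\kappa)=V-VG_\sigma V=(1+Vg)^{-1}V.
\end{equation*}
Then $G_\sigma=G_{\sigma_0}-G_{\sigma_0}TG_{\sigma_0}$. For $b>R$, the two functions at the centre of the proofs are
\begin{equation*}
A(q,p;\kappa)=\inner{T(\kappa)e_p,e_q},\qquad U(p;\kappa)=\e^{pb}-\inner{T(\kappa)g^b(\kappa),e_p}.
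\end{equation*}
Both are entire in $p$ and $q$, and holomorphic for $\re\kappa>0$. A subscript $j$ refers to the conductivity $\sigma_j$.

\begin{proposition}\label{prop:reduce}
If $\sigma_1,\sigma_2\in\mathcal C$ and $A_1(\cdot,\cdot;\kappa)=A_2(\cdot,\cdot;\kappa)$ for all small $\kappa>0$, then $\sigma_1=\sigma_2$.
\end{proposition}
\begin{proof}
Let $\phi\in C_c^\infty(\HH\setminus\overline Q)$. By Lemma~\ref{lem:ucp}, $G_{\sigma_0}(T_1-T_2)e_p$ vanishes outside $\overline Q$. By symmetry, $(T_1-T_2)G_{\sigma_0}\phi$ then annihilates every $e_p$. A second use of the lemma gives
\begin{equation}\label{eq:outside}
G_{\sigma_1}\phi=G_{\sigma_2}\phi\quad\text{outside }\overline Q.
\end{equation}
By the Hahn--Banach theorem, such $\phi$ are dense in the annihilator of $H_0^1(Q)$ in $H^1(\HH)'$, so \eqref{eq:outside} holds on that annihilator.

Take a solution of the $\sigma_1$-equation in $Q$ and extend it to $u_1\in H^1(\HH)$. Then $u_1=G_{\sigma_1}\phi$ with $\phi$ in the annihilator. By \eqref{eq:outside}, $G_{\sigma_2}\phi$ solves the $\sigma_2$-equation in $Q$ with the same Cauchy data. The Dirichlet-to-Neumann maps on $\partial Q$ therefore agree, and letting $\kappa\to0$, so do those of the operators $\nabla\cdot\sigma_j\nabla$. On a bounded simply connected planar domain, this map determines a measurable conductivity that is bounded above and away from zero \cite{AP}.
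\end{proof}

For $\kappa>0$ put $\norm u_\kappa^2=\int_Q(\abs{\nabla u}^2+\kappa^2\abs u^2)$. The energy estimate gives, uniformly in $\kappa$,
\begin{equation}\label{eq:energy}
\norm{G_\sigma Vu}_\kappa\leq C\norm u_\kappa,\qquad\abs{\inner{Tu,v}}\leq C\norm u_\kappa\norm v_\kappa.
\end{equation}
For $0<\kappa\leq p$ we have $\norm{e_p}_\kappa\leq Cp\e^{Rp}$ by \eqref{eq:phibound}. Hence $\norm{g^b}_\kappa\leq C$ by \eqref{eq:ga}, and $\abs{(U_1-U_2)(p;\kappa)}\leq Cp\e^{Rp}$. For $a>R$, Green's and Plancherel's formulas yield
\begin{equation*}
v^b_\sigma(a,0,0)=-\frac1\pi\int_0^\infty\inner{T(\kappa)g^b(\kappa),g^a(\kappa)}\,\di\kappa.
\end{equation*}
Insert \eqref{eq:ga} and use polar coordinates in $(\mu,\kappa)$. With $Z=U_1-U_2$, this gives
\begin{equation}\label{eq:laplace}
\begin{split}
(v^b_{\sigma_1}-v^b_{\sigma_2})(a,0,0)&=\frac1{\pi^2}\int_0^\infty\e^{-ap}\,\mathcal IZ(p)\,\di p,\\
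\mathcal IZ(p)&=\int_0^1w(-p^2s^2)\,Z\bigl(p;p\sqrt{1-s^2}\bigr)\frac{\di s}{\sqrt{1-s^2}}.
\end{split}
\end{equation}
By analyticity in $a$ and injectivity of the Laplace transform, \eqref{eq:data} implies
\begin{equation}\label{eq:abeldata}
\mathcal I(U_1-U_2)(p)=0,\qquad p>0.
\end{equation}

As usual for planar resolvents (see e.g.\ \cite{Vainberg}), there is a logarithmic singularity at $\kappa=0$. For small $\lambda$ and $f\in X'$, set
\begin{align*}
E(\lambda)f&=\frac1{\pi^2}\int_0^\pi w(\lambda\sin^2\theta)\,\inner{f,e_{-\kappa\cos\theta}}\,e_{\kappa\cos\theta}\,\di\theta,\\
E^b(\lambda)&=\frac1{\pi^2}\int_0^\pi w(\lambda\sin^2\theta)\,\e^{-b\kappa\cos\theta}\,e_{\kappa\cos\theta}\,\di\theta.
\end{align*}
These expressions are even in $\kappa$, hence holomorphic in $\lambda$. The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:log}
There are $\tilde g(\lambda):X'\to X$ and $\tilde g^b(\lambda)\in X$, holomorphic near $\lambda=0$ and real for real $\lambda$, such that
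\begin{equation*}
g(\kappa)=\tilde g(\lambda)-E(\lambda)\log\kappa,\qquad g^b(\kappa)=\tilde g^b(\lambda)-E^b(\lambda)\log\kappa.
\end{equation*}
The operator $\tilde g$ is symmetric, and $1+V(0)\tilde g(0)$ is invertible on $X'$.
\end{proposition}

We now replace $\log\kappa$ by an independent variable $t$, and define
\begin{equation*}
\mathbf T(\lambda,t)=(1+V\tilde g-tVE)^{-1}V,\qquad\mathbf f=\mathbf T(\tilde g^b-tE^b),\qquad\mathbf U(p;\lambda,t)=\e^{pb}-\inner{\mathbf f,e_p}.
\end{equation*}
The range of $E(0)$ consists of constant functions, $E^b(0)$ is constant, and $V(0)1=0$. Thus $VE$ and $VE^b$ are $O(\lambda)$, and $\mathbf T$, $\mathbf f$, and $\mathbf U$ are holomorphic functions of $(\lambda,t\lambda)$ near $(0,0)$. Setting $t=\log\kappa$ recovers $T$ and $U$. In particular, $U$ stays bounded as $\kappa\to0$, locally uniformly in $p$. Directly from the definitions,
\begin{equation}\label{eq:Ef}
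E^b-E\mathbf f=\frac1{\pi^2}\int_0^\pi w(\lambda\sin^2\theta)\,\mathbf U(-\kappa\cos\theta;\lambda,t)\,e_{\kappa\cos\theta}\,\di\theta.
\end{equation}

\subsection{On Abel integrals and entire functions}

By a \emph{sector} we mean a set of the form $\{0<\abs\zeta<\delta,\ \abs{\arg\zeta}<\alpha\}$ on the Riemann surface of the logarithm, where $\delta\leq\infty$ and $\alpha<\infty$.

\begin{lemma}\label{lem:abel}
Let $m$ be meromorphic in a sector $\Sigma$, bounded near the vertex, and with only simple poles. Let $F$ be holomorphic in a neighbourhood of $\Sigma\times(0,1)$, and bounded on $\Sigma_0\times(0,1)$ for each compact $\Sigma_0\subset\Sigma$. Suppose that
\begin{equation*}
\int_0^1m(s\zeta)F(\zeta,s)\frac{\di s}{\sqrt{1-s^2}}=0
\end{equation*}
for all small $\zeta>0$. Then $F(r\zeta_0,1/r)=0$ whenever $\zeta_0$ is a pole of $m$, $r>1$, and $r\zeta_0\in\Sigma$.
\end{lemma}
\begin{proof}
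Remove from $\Sigma$ the rays $\{r\zeta_0\mid r\geq1\}$ issuing from the poles. These rays form a locally finite family, and every remaining point is joined radially to a pole-free neighbourhood of the vertex. The remaining set is thus open and connected. The integral is holomorphic there, so it vanishes there.

Let $\zeta_1,\zeta_2,\dots$ be the poles with a given argument, ordered by modulus, and let $a_i\neq0$ be their residues. Let $\zeta$ have the same argument and not be a pole. By the Sokhotski--Plemelj formula, the limits of the integral from the two sides of the ray differ, up to sign, by
\begin{equation*}
\frac{2\pi\I}\zeta\sum_{\abs{\zeta_i}<\abs\zeta}a_i\frac{F(\zeta,\zeta_i/\zeta)}{\sqrt{1-(\zeta_i/\zeta)^2}},
\end{equation*}
which must be zero. The $i$th term is real-analytic along the ray beyond $\zeta_i$. Taking $\zeta$ just beyond $\zeta_1$ shows that the first term vanishes identically, and the others follow by induction.
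\end{proof}

We use two classical facts about entire functions of exponential type \cite{Levin}. A quotient of two such functions is of exponential type if it is entire (Lindel\"of). The indicator $h(\vartheta)=\limsup_{r\to\infty}r^{-1}\log\abs{F(r\e^{\I\vartheta})}$ of such a function $F\not\equiv0$ satisfies
\begin{equation}\label{eq:indicator}
h(\vartheta)+h(\vartheta+\pi)\geq0.
\end{equation}

\begin{lemma}\label{lem:zeros}
Let the background be regular and $\kappa>0$. Let $F$ be entire of exponential type, with $\abs{F(\I s)}\leq C\e^{\tau\abs s}$ for real $s$ and some $\tau<2H$. If $F(p)=0$ whenever $\kappa^2-p^2$ is a non-real pole of $w$, then $F\equiv0$.
\end{lemma}
\begin{proof}
The poles of $w$ are simple and only finitely many are real. Hence, after multiplication by a nonzero polynomial, $F(p)w(\kappa^2-p^2)$ is entire, and thus of exponential type. Its indicator at $\pm\pi/2$ is at most $\tau-2H<0$, so it vanishes by \eqref{eq:indicator}.
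\end{proof}

\begin{proposition}\label{prop:line}
Let the background be regular and $D<2H$. Let $Z(p;\kappa)$ be holomorphic for $p\in\C$ and $\re\kappa>0$, and bounded as $\kappa\to0$, locally uniformly in $p$. Assume for each $\kappa>0$ that $Z(\cdot;\kappa)$ is of exponential type, with $\abs{Z(\I s;\kappa)}\leq C_\kappa(1+\abs s)\e^{D\abs s}$ for real $s$. If $\mathcal IZ(p)=0$ for $p>0$, then $Z\equiv0$.
\end{proposition}
\begin{proof}
Write a non-real pole of $w$ as $-\mu_0^2$ with $\re\mu_0>0$. Lemma~\ref{lem:abel}, applied in the right half-plane with $m(\zeta)=w(-\zeta^2)$, gives $Z(r\mu_0;\mu_0\sqrt{r^2-1})=0$ for $r>1$. These points form an arc on the curve
\begin{equation*}
\{(p,\kappa)\mid p^2=\kappa^2+\mu_0^2,\ \re\kappa>0\}.
\end{equation*}
This smooth curve is a double cover of the half-plane with one branch point, so it is connected. Hence $Z$ vanishes on all of it. Now apply Lemma~\ref{lem:zeros} for each $\kappa>0$.
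\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By \eqref{eq:growth}, \eqref{eq:abeldata}, and Proposition~\ref{prop:line}, we have $U_1=U_2$. Denote this function by $U$.

We first pass to independent $t$. For fixed $q$, the difference $(\mathbf U_1-\mathbf U_2)(q;\lambda,t)$ is a convergent series $\sum_n\lambda^nb_n(t)$, where $b_n$ is a polynomial of degree at most $n$. If $b_n$ were the first nonzero one, the value at $t=\log\kappa$ would be
\begin{equation*}
\lambda^nb_n(\log\kappa)+O(\abs{\lambda\log\kappa}^{n+1}),
\end{equation*}
which is nonzero for small $\kappa>0$. Hence $\mathbf U_1=\mathbf U_2$.

Next we differentiate in $t$. Since $\partial_t\mathbf T=\mathbf TE\mathbf T$, we have $\partial_t\mathbf U(q;\lambda,t)=\inner{\mathbf T(E^b-E\mathbf f),e_q}$. Subtract this identity for the two conductivities, use \eqref{eq:Ef}, and put $t=\log\kappa$. With $B=A_1-A_2$ and
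\begin{equation*}
S(q,p;\kappa)=B(q,p;\kappa)U(-p;\kappa)+B(q,-p;\kappa)U(p;\kappa),
\end{equation*}
the substitution $s=\sin\theta$ turns the result into
\begin{equation*}
\int_0^1w(\kappa^2s^2)\,S\bigl(q,\kappa\sqrt{1-s^2};\kappa\bigr)\frac{\di s}{\sqrt{1-s^2}}=0\quad\text{for small }\kappa>0.
\end{equation*}

Let $\eta_0^2$ be a pole of $w$, with $\re\eta_0>0$. Lemma~\ref{lem:abel}, applied in the right half-plane with $m(\zeta)=w(\zeta^2)$, shows that
\begin{equation*}
S\bigl(q,\sqrt{\kappa^2-\eta_0^2};\kappa\bigr)=0
\end{equation*}
for $\kappa=r\eta_0$ and $r>1$. As $S$ is even in $p$, the left-hand side is holomorphic for $\re\kappa>0$, so it vanishes there. Fix $\kappa>0$ and $q\in\C$. By \eqref{eq:growth}, $\abs{S(q,\I s;\kappa)}\leq C(1+\abs s)^2\e^{2D\abs s}$. Since $D<H$, Lemma~\ref{lem:zeros} gives $S(q,\cdot;\kappa)\equiv0$. In other words, $F(p)=B(q,p;\kappa)$ satisfies
\begin{equation}\label{eq:reflect}
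F(-p)U(p;\kappa)=-F(p)U(-p;\kappa).
\end{equation}

Finally, let $p\to+\infty$. By \eqref{eq:growth}, both $F(p)$ and $U(-p;\kappa)$ are $O(p\e^{Rp})$, whereas $\abs{U(p;\kappa)}\geq\frac12\e^{bp}$ for large $p$. Hence \eqref{eq:reflect} yields $F(-p)=O(p^2\e^{(2R-b)p})$, and the indicator of $F$ obeys
\begin{equation*}
h(0)+h(\pi)\leq3R-b<0.
\end{equation*}
By \eqref{eq:indicator}, $F\equiv0$. Thus $A_1=A_2$, and Proposition~\ref{prop:reduce} gives $\sigma_1=\sigma_2$. \qed

\section{Proof of Theorem~\ref{thm:sign}}\label{sec:sign}

\subsection{On a self-adjoint family}

Let $M(\lambda)=\mathbf T(\lambda,0)$ and $\omega(\theta)=\pi^{-1}w(\lambda\sin^2\theta)^{1/2}$. We work in $L^2(0,\pi)$, with inner product $(\cdot,\cdot)$. For small $\kappa\in\C$ define
\begin{equation*}
J\phi=\int_0^\pi\omega\,\phi\,e_{\kappa\cos\theta}\,\di\theta,\qquad(J'f)(\theta)=\omega\inner{f,e_{-\kappa\cos\theta}},\qquad K(\kappa)=J'MJ.
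\end{equation*}
Then $E=JJ'$. The family $K$ is holomorphic, and $K(0)=0$. It is self-adjoint for imaginary $\kappa$, since $M$ is then real and symmetric. Its Taylor coefficients have kernels that are polynomials in $\cos\theta$ and $\cos\theta'$, so they have finite rank.

Let $Y(\theta)=\omega\,\mathbf U(-\kappa\cos\theta;\lambda,t)$, and let $Y^0$ be its value at $t=0$. By \eqref{eq:Ef} and the definition of $\mathbf f$, we have $\mathbf f=M\tilde g^b-tMJY$. Similarly, $\mathbf T=M+tME\mathbf T$. Therefore
\begin{equation}\label{eq:Y}
\begin{gathered}
\mathbf U(p;\lambda,t)=\mathbf U(p;\lambda,0)+t\inner{MJY,e_p},\\
Y=(1-tK)^{-1}Y^0,\qquad J'\mathbf TJ=(1-tK)^{-1}K.
\end{gathered}
\end{equation}

We split off eigenvalues by Kato's reduction process \cite[Chapters~II and~VII]{Kato}. For each $N$, it produces finitely many distinct holomorphic germs $\nu(\kappa)$, vanishing at $0$ to order less than $N$. They come with mutually annihilating holomorphic finite rank projections $P_\nu(\kappa)\neq0$, orthogonal for imaginary $\kappa$, such that
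\begin{equation}\label{eq:kato}
KP_\nu=P_\nu K=\nu P_\nu,\qquad K\Pi=O(\kappa^N),\quad\text{where }\Pi=1-\sum_\nu P_\nu.
\end{equation}
To see this, suppose that \eqref{eq:kato} holds for some $N$, as it trivially does for $N=0$. The family $(\I\kappa)^{-N}K\Pi$ is holomorphic and self-adjoint for imaginary $\kappa$, and its value at $0$ has finite rank. By Rellich's theorem \cite[Chapter~VII]{Kato}, the nonzero eigenvalues at $0$ continue to holomorphic eigenvalues with holomorphic eigenprojections. Splitting these off gives \eqref{eq:kato} for $N+1$.

We call the germs obtained in this way, for all $N$, the \emph{branches} of $K$. If $\nu$ is not a branch, we put $P_\nu=0$.

\begin{lemma}\label{lem:branch}
If \eqref{eq:data} holds, then $P_{1,\nu}Y_1^0=P_{2,\nu}Y_2^0$ for every branch $\nu$ of $K_1$.
\end{lemma}
\begin{proof}
Write $\nu=c\kappa^n(1+O(\kappa))$ with $c\neq0$ and $n\geq1$, and take $N=n+1$. Let $\nu_1,\dots,\nu_k$ be the distinct germs of order less than $N$ that are branches of $K_1$ or $K_2$. For small $\delta>0$, define on the Riemann surface of the logarithm
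\begin{equation*}
\mathcal U=\{\abs\kappa<\delta,\ \abs\kappa^N\abs{\log\kappa}<\delta\},\qquad\rho(\kappa)=\prod_{i=1}^k\bigl(1-\nu_i(\kappa)\log\kappa\bigr).
\end{equation*}
The set $\mathcal U$ is a union of sectors. By \eqref{eq:kato},
\begin{equation}\label{eq:polar}
Y_j=\sum_{i=1}^k\frac{P_{j,\nu_i}Y_j^0}{1-t\nu_i}+(1-tK_j\Pi_j)^{-1}\Pi_jY_j^0,
\end{equation}
and for $t=\log\kappa$ the last term is holomorphic in $\mathcal U$. By \eqref{eq:Y}, the function $\rho\,(U_1-U_2)$ thus extends holomorphically to $p\in\C$ and $\kappa\in\mathcal U$.

For small $\delta$, the zeros of $\rho$ are simple. Indeed, the values $\nu_i(\kappa)$ are distinct for $0<\abs\kappa<\delta$, so only one factor vanishes at a time. At a zero of the $i$th factor,
\begin{equation*}
\kappa\partial_\kappa(\nu_i\log\kappa)=\frac{\kappa\,\partial_\kappa\nu_i}{\nu_i}+\frac1{\log\kappa},
\end{equation*}
which is close to the order of $\nu_i$, a positive integer.

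Replace $s$ by $\sqrt{1-s^2}$ in the integral \eqref{eq:abeldata}, and apply Lemma~\ref{lem:abel} in the sectors contained in $\mathcal U$, with
\begin{equation*}
m=1/\rho,\qquad F(p,s)=w(-p^2(1-s^2))\,\bigl(\rho\,(U_1-U_2)\bigr)(p;ps).
\end{equation*}
At each zero $\kappa_0\in\mathcal U$ of $\rho$, the entire function $p\mapsto(\rho\,(U_1-U_2))(p;\kappa_0)$ then vanishes on a segment, and hence identically. Taking $p=-\kappa_0\cos\theta$ and using \eqref{eq:polar}, we find that $P_{1,\nu}Y_1^0=P_{2,\nu}Y_2^0$ at every solution of $\nu(\kappa)\log\kappa=1$ in $\mathcal U$.

Both sides are holomorphic at $0$, so it remains to exhibit such solutions tending to $0$. With $\kappa=\e^t$, it suffices to solve
\begin{equation*}
t=\tfrac1n\bigl(2\pi\I l-\log(ct)+O(\e^t)\bigr),\qquad l\in\N.
\end{equation*}
For large $l$, the right-hand side is a contraction of the closed unit disc centred at $\frac1n(2\pi\I l-\log(2\pi\I lc/n))$. The fixed points satisfy $\re t\to-\infty$. They give points of $\mathcal U$, since $\abs\kappa^N\abs t=O(\abs\kappa)$ there.
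\end{proof}

\subsection{On anomalies of one sign}

In this subsection $\sigma=\sigma_1$, and we omit the subscript. Let $c_m$ be $\cos(m\theta)$ normalised in $L^2(0,\pi)$, for $m\in\N_0$.

\begin{lemma}\label{lem:simple}
For each $m\in\N_0$ there is a branch $\nu^{(m)}$ of $K$ whose projection at $\kappa=0$ is the orthogonal projection onto $\C c_m$.
\end{lemma}
\begin{proof}
We begin with an energy inequality of the kind used in \cite{KSS}. For real $u\in X$ and $\kappa>0$,
\begin{equation*}
\inner{T(\kappa)u,u}=\min_{v\in H^1(\HH;\R)}\Bigl\{\inner{V(u+v),u+v}+\int_\HH\sigma_0(\abs{\nabla v}^2+\kappa^2v^2)\Bigr\}.
\end{equation*}
Take $v=0$ for an upper bound, minimise the integrand pointwise for a lower bound, and let $\kappa\to0$. This gives
\begin{equation}\label{eq:definite}
\int_Q\frac{\sigma_0}\sigma(\sigma-\sigma_0)\abs{\nabla u}^2\leq\inner{M(0)u,u}\leq\int_Q(\sigma-\sigma_0)\abs{\nabla u}^2.
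\end{equation}

The coefficient of $\kappa^n$ in $\omega e_{\kappa\cos\theta}$ is a polynomial of degree at most $n$ in each of $\cos\theta$ and $x$, and its $x^n$-term is $x^n\cos^n\theta/(\pi n!)$. Together with parity in $\kappa$, this yields the triangular structure
\begin{equation*}
Jc_n=\kappa^n(h_n+O(\kappa^2)),
\end{equation*}
where $h_n$ is a real polynomial in $x$ of degree exactly $n$, with constant leading coefficient. A nonzero linear combination of $h_1,h_2,\dots$ has nonzero gradient almost everywhere. By \eqref{eq:definite}, $M(0)$ is therefore definite on their span, with the sign of $\sigma-\sigma_0$. Since $h_0$ is constant and $V(0)1=0$, we obtain
\begin{align*}
(Kc_n,c_i)&=(-1)^i\kappa^{i+n}\bigl(\inner{M(0)h_n,h_i}+O(\kappa^2)\bigr),\\
(Kc_0,c_0)&=\kappa^2h_0^2\int_Q(\sigma-\sigma_0)+O(\kappa^4).
\end{align*}
Set $\ell_n=\max\{n,1\}$. Then $(Kc_n,c_i)=\kappa^{\ell_i+\ell_n}(\Gamma_{in}+O(\kappa))$, where $\Gamma_{0n}=\Gamma_{n0}=0$ for $n\geq1$, and all leading principal minors of $\Gamma$ are nonzero. Let $d_0=\Gamma_{00}$, and let $d_m$ be the ratio of the minors of sizes $m+1$ and $m$. Since $d_0$ and $d_1$ have opposite signs, the monomials $d_m\kappa^{2\ell_m}$ are pairwise distinct.

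By Gaussian elimination there are holomorphic functions $\beta_n$, depending on $m$, such that
\begin{equation*}
v_m=c_m+\sum_{n<m}\kappa^{\ell_m-\ell_n}\beta_n(\kappa)c_n
\end{equation*}
satisfies $(Kv_m,c_i)=0$ for $i<m$. We have $v_m(0)=c_m$; for $m=1$ this uses $\Gamma_{01}=0$. Moreover, $(Kv_m,c_m)=\kappa^{2\ell_m}(d_m+O(\kappa))$, and $(Kv_m,c_i)=O(\kappa^{2\ell_m+1})$ for $i>m$. Comparing Taylor coefficients,
\begin{equation}\label{eq:quasi}
(K-d_m\kappa^{2\ell_m})v_m=O(\kappa^{2\ell_m+1}).
\end{equation}
Applying $P_\nu$ to \eqref{eq:quasi} shows that $P_\nu(0)c_m=0$ unless the leading term of $\nu$ is $d_m\kappa^{2\ell_m}$. Hence, for each branch, $P_\nu(0)$ is the projection onto the span of a single $c_m$. Applying $\Pi$ from \eqref{eq:kato} with $N=2\ell_m+1$ gives $\Pi(0)c_m=0$, so every $c_m$ occurs.
\end{proof}

The range of $P_{\nu^{(m)}}(\kappa)$ is thus spanned by $\phi_m(\kappa)=P_{\nu^{(m)}}(\kappa)c_m$, with $\phi_m(0)=c_m$. Note that $K$ and $\phi_m$ do not depend on the source position.

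\begin{lemma}\label{lem:visible}
For each $m$, there are at most countably many $b>R$ for which $P_{\nu^{(m)}}Y^0\equiv0$.
\end{lemma}
\begin{proof}
The integral defining $u=J\phi_m$ makes sense on all of $\overline\HH$. For imaginary $\kappa$,
\begin{equation}\label{eq:vis}
(\phi_m,Y^0)=u(b,0)-\inner{Mu,\tilde g^b}.
\end{equation}
For small imaginary $\kappa\neq0$, the trace $u(\cdot,0)$ is the Fourier transform of a nonzero measure. So the Taylor series of $u$ in $\kappa$ has a first nonzero term $\kappa^ku_*$. The function $u_*$ is a polynomial in $x$, and it solves $\nabla\cdot\sigma_0\nabla u_*=0$ with the Neumann condition. By uniqueness for the Cauchy problem, $u_*(\cdot,0)$ is a nonzero polynomial.

Put $f=M(0)u_*$, so that $\inner{f,1}=0$. By Proposition~\ref{prop:log}, $\inner{f,\tilde g^b(0)}$ is the limit of $\inner{f,g^b(\kappa)}$ as $\kappa\downarrow0$. By \eqref{eq:ga} and dominated convergence, the coefficient of $\kappa^k$ in \eqref{eq:vis} is
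\begin{equation*}
u_*(b,0)-\frac1\pi\int_0^\infty\e^{-b\mu}\,\frac{\inner{f,e_\mu}}\mu\,w(-\mu^2)\,\di\mu,
\end{equation*}
with $e_\mu$ taken at $\lambda=0$. The integral is analytic for $b>R$ and tends to zero as $b\to\infty$. The coefficient is therefore a nonzero analytic function of $b$.
\end{proof}

\subsection{Conclusion of the proof}

Choose $b$ outside the union of the exceptional sets in Lemma~\ref{lem:visible}, and let $\sigma_2$ satisfy \eqref{eq:data}. By Lemma~\ref{lem:branch}, for each $m$ a nonzero multiple of $\phi_m$ lies in the range of $P_{2,\nu^{(m)}}$ for all small $\kappa\neq0$. Hence
\begin{equation*}
K_2\phi_m=\nu^{(m)}\phi_m=K_1\phi_m,\qquad m\in\N_0.
\end{equation*}
If $K_1-K_2$ had a first nonzero Taylor coefficient, that coefficient would annihilate every $\phi_m(0)=c_m$, which is impossible. So $K_1=K_2$.

By \eqref{eq:Y}, $J'T_1J=J'T_2J$ for small $\kappa>0$. Comparing the kernels gives $A_1(q,p;\kappa)=A_2(q,p;\kappa)$ for $p,q\in[-\kappa,\kappa]$, and thus for all $p$ and $q$. Proposition~\ref{prop:reduce} gives $\sigma_1=\sigma_2$. \qed

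\section{Proof of Theorem~\ref{thm:3D}}\label{sec:3D}

Let the two lines lie at $y=y_1$ and $y=y_2$. Write $\mathcal G_\sigma$ for the Neumann solution operator in the finite energy space $\dot H^1(\R^3_+)$. Consider a functional of the form $f(\phi)=\int_\Omega\mathbf F\cdot\nabla\phi$ with $\mathbf F\in L^2(\Omega)^3$. We claim that
\begin{equation}\label{eq:claim}
\mathcal G_{\sigma_0}f=0\text{ on }L\quad\Longrightarrow\quad\mathcal G_{\sigma_0}f=0\text{ outside }\overline\Omega.
\end{equation}
The computation leading to \eqref{eq:laplace} gives, for $a>R$,
\begin{equation*}
\mathcal G_{\sigma_0}f(a,y_j,0)=\frac1{\pi^2}\int_0^\infty\e^{-ap}\,\mathcal IZ_j(p)\,\di p,\qquad Z_j(p;\kappa)=f\bigl(\cos(\kappa(y-y_j))\,e_p\bigr).
\end{equation*}
The entire functions $Z_j$ meet the assumptions of Proposition~\ref{prop:line}, so $Z_1=Z_2=0$. When $\sin(\kappa(y_1-y_2))\neq0$, the two cosines span $\e^{\pm\I\kappa y}$. By continuity, $f(\e^{-\I\kappa y}e_p)=0$ for all real $\kappa$ and all $p$. Lemma~\ref{lem:ucp}, applied to the Fourier transform in $y$, shows that $\mathcal G_{\sigma_0}f$ vanishes for $(x,z)\notin\overline Q$. Analytic continuation within the layer containing $\Omega$ proves \eqref{eq:claim}.

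For $P\in L$, the difference $u^P_{\sigma_1}-u^P_{\sigma_2}$ has the form $\mathcal G_{\sigma_0}f$ and vanishes on $L$. By \eqref{eq:claim}, it vanishes outside $\overline\Omega$. Now let $\phi\in C_c^\infty(\R^3_+\setminus\overline\Omega)$. The function $(\mathcal G_{\sigma_1}-\mathcal G_{\sigma_2})\phi$ also has the form $\mathcal G_{\sigma_0}f$, and by reciprocity its value at $P\in L$ is
\begin{equation*}
\int_{\R^3_+}\phi\,(u^P_{\sigma_1}-u^P_{\sigma_2})=0.
\end{equation*}
So \eqref{eq:claim} gives $\mathcal G_{\sigma_1}\phi=\mathcal G_{\sigma_2}\phi$ outside $\overline\Omega$.

The argument following \eqref{eq:outside}, with $\dot H^1(\R^3_+)$ and $\Omega$ in place of $H^1(\HH)$ and $Q$, shows that the Dirichlet-to-Neumann maps on $\partial\Omega$ coincide. On a bounded Lipschitz domain in $\R^3$, this map determines a positive Lipschitz conductivity \cite{CR}. \qed

\appendix

\section{Expansion at small wavenumbers}\label{app}

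We start from an elementary formula. Let $F(\xi,\lambda)$ be holomorphic near $(0,0)$, with values in a Banach space. For small fixed $\epsilon>0$ and all sufficiently small $\kappa>0$,
\begin{equation}\label{eq:elementary}
\int_{-\epsilon}^\epsilon\frac{F(\xi,\lambda)}{\sqrt{\xi^2+\lambda}}\,\di\xi=-\frac{2\log\kappa}\pi\int_0^\pi F(\I\kappa\cos\theta,\lambda)\,\di\theta+F_0(\lambda),
\end{equation}
where $F_0$ is holomorphic near $0$. Indeed, substitute $\xi=\kappa\sinh s$, put $\alpha=\kappa\e^s$ and $\beta=\kappa\e^{-s}$, and expand $F(\frac{\alpha-\beta}2,\alpha\beta)=\sum F_{mn}\alpha^m\beta^n$. The terms with $m\neq n$ have primitives $F_{mn}\alpha^m\beta^n/(m-n)$. At the endpoints, $\alpha$ and $\beta$ take the values $\sqrt{\epsilon^2+\lambda}\pm\epsilon$, which are holomorphic in $\lambda$. The diagonal terms add up to $\frac1\pi\int_0^\pi F(\I\kappa\cos\theta,\lambda)\,\di\theta$, and the $s$-interval has length $2\log(\epsilon+\sqrt{\epsilon^2+\lambda})-2\log\kappa$.

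\begin{proof}[Proof of Proposition~\ref{prop:log}]
After Fourier transformation in $x$, the operator $G_{\sigma_0}$ has the kernel \eqref{eq:gamma} with $\eta=\sqrt{\xi^2+\lambda}$. On functions whose frequencies satisfy $\abs\xi\geq\epsilon$, the background form is coercive for $\abs\lambda<\epsilon^2/2$. These frequencies therefore contribute a holomorphic function of $\lambda$.

For $\abs\xi<\epsilon$, formula \eqref{eq:gamma} defines an operator from $H^1(D_0,D)'$ to $H^1(D_0,D)$ that is meromorphic near $\eta=0$, with a simple pole. Its even part is thus holomorphic in $\eta^2=\xi^2+\lambda$. By \eqref{eq:odd}, the odd part contributes
\begin{equation*}
\frac1{2\pi}\int_{-\epsilon}^\epsilon\frac{w(\xi^2+\lambda)\inner{f,e_{-\I\xi}}\,e_{\I\xi}}{\sqrt{\xi^2+\lambda}}\,\di\xi
\end{equation*}
to $g(\kappa)f$, and \eqref{eq:elementary} gives the expansion of $g$.

In \eqref{eq:ga} with $a=b$, the part $\mu\geq\epsilon$ is holomorphic in $\lambda$. For $\mu<\epsilon$, write $\e^{p(x-b)}=\cosh(p(x-b))+\sinh(p(x-b))$. The second term gives a holomorphic contribution, and the first gives
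\begin{equation*}
\frac1{2\pi}\int_{-\epsilon}^\epsilon\frac{w(-\mu^2)\cosh(p(x-b))\varphi(z,-\mu^2)}{\sqrt{\mu^2+\lambda}}\,\di\mu.
\end{equation*}
By \eqref{eq:elementary} and a shift of $\theta$ by $\pi/2$, the coefficient of $-\log\kappa$ is $E^b$. Reality and symmetry are inherited from $\kappa>0$.

It remains to prove invertibility. As $E(\lambda)V(\lambda)=O(\lambda)$, the operators $1+gV$ converge in norm to $\Theta=1+\tilde g(0)V(0)$ when $\kappa\downarrow0$. Their inverses are $1-G_\sigma V$, so \eqref{eq:energy} gives in the limit
\begin{equation*}
\norm{\nabla u}_{L^2(Q)}\leq C\norm{\nabla\Theta u}_{L^2(Q)}.
\end{equation*}
Together with $\Theta1=1$ and the Poincar\'e inequality, this shows that $\Theta$ is bounded below on $X$. A norm limit of invertible operators that is bounded below is invertible. Hence $\Theta$ is invertible, and so is its transpose $1+V(0)\tilde g(0)$.
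\end{proof}

\end{document}
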